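\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
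\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loc}{loc}

\title{Non-principal characteristic ideals of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main conjectures for Hida families equate the divisor of a Selmer group with the divisor of a $p$-adic $L$-function. The coefficient rings need not be factorial, so these conjectures predict in particular that a certain divisor class is trivial. We compute this class for the cyclotomic deformations of (i) a Hida family $G$, (ii) its adjoint, (iii) its Rankin--Selberg product with a second family $F$. For every prime $p\geq 5$ and every $n\geq 1$, we then construct infinitely many residually irreducible Hida families $G$ over $\Q$ for which the three classes have orders $2(p^n+1)$, $p^n+1$ and $p^n+1$, whenever the Selmer groups are cotorsion. Hence all three main conjectures become false when the hypothesis that $G$ be $p$-distinguished is removed, and they remain false after multiplication by any fixed positive integer.
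\end{abstract}

\maketitle

Greenberg's main conjecture \cite{Gr} for a family of Galois representations is an equality in the divisor group of the coefficient ring. Three instances involving a Hida family have received much attention: the two-variable conjecture for the family itself \cite{Och,SU}, the conjecture for its adjoint \cite{Hida96}, and the three-variable conjecture for Hida's Rankin--Selberg $p$-adic $L$-function \cite{Hida88,KLZ}. Palvannan \cite{Pal} showed that the last of these is compatible with specialization at height one primes. The main difficulty there is that the rings of Hida theory need not be factorial, as he illustrated with examples going back to \cite{Hida98,Cho}.

Over such a ring, the main conjecture has a consequence that does not mention $L$-values: the divisor of the Selmer group has to be principal. The purpose of this paper is to decide when it is. In the setting of \cite{Pal} it always is. That setting includes a hypothesis on the residual representation at $p$, versions of which are also imposed in \cite{EPW,SU,KLZ}. One might hope that this hypothesis is only a technical convenience. We show that the conjectures themselves are false without it, by an arbitrarily large amount.

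We fix a prime $p\geq5$. We write $G_v$ and $I_v$ for a decomposition group and its inertia subgroup at a prime $v$. Let $G$ be a primitive cuspidal Hida family, and let $R_G$ be the normalization of the corresponding component of the ordinary Hecke algebra. It is a complete normal local domain, finite over $\Z_p[[x_G]]$, where $x_G$ is the weight variable. Consider the following two conditions.
\begin{enumerate}[leftmargin=2cm,labelwidth=1.6cm,align=left]
\item[\textsc{IRR}] The residual representation $\overline\rho_G$ is absolutely irreducible.
\item[\textsc{$p$-DIS}] The semi-simplification of $\overline\rho_G|_{G_p}$ is not scalar.
\end{enumerate}
All Hida families in this paper satisfy \textsc{IRR}. The Galois representation of $G$ is then realized on a free $R_G$-module $L_G$ of rank two \cite{Hida86,Car}. Over the fraction field of $R_G$ there is a unique $G_p$-stable line with unramified quotient \cite{Wiles}. Let $\Fil^+L_G$ be its intersection with $L_G$. The quotient $L_G/\Fil^+L_G$ is torsion-free of rank one, and so has a class
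\[
\cc_G\in\Cl(R_G)
\]
in the divisor class group. Under \textsc{$p$-DIS} this quotient is free, and $\cc_G=0$.

\subsection*{The class of the Selmer divisor}
We consider three pairs $(S,T_0)$, each made up of a ring $S$ and a Galois representation on a free $S$-module $T_0$.
\begin{enumerate}[leftmargin=2cm,labelwidth=1.6cm,align=left]
\item[(St)] $S=R_G$ and $T_0=L_G$.
\item[(Ad)] $S=R_G$ and $T_0=\Ad^0(L_G)$.
\item[(RS)] $F$ is a second Hida family, $S$ is the normalization of an irreducible component of $R_F\hotimes_{\Z_p}R_G$, and $T_0=\Hom_S(L_F\otimes S,\,L_G\otimes S)$.
\end{enumerate}
Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, with tautological character $\kappa$. Put $\RR=S[[\Gamma]]$, $T=T_0\otimes_S\RR(\kappa^{-1})$ and $D=T\otimes_\RR\RR^\vee$, where ${}^\vee$ is the Pontryagin dual. Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and the primes at which $T$ ramifies. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. The filtration of $L_G$ defines a non-primitive Selmer group $\Sel_T(\Q)\subset H^1(G_\Sigma,D)$; see Section~\ref{sec:selmer}.

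The main conjecture asserts that $\Sel_T(\Q)^\vee$ is a torsion $\RR$-module and that
\begin{equation}\label{MC}\tag{MC}
\Div(\theta)\overset{?}{=}\Div\left(\Sel_T(\Q)^\vee\right)-\Div\left(H^0(G_\Sigma,D)^\vee\right),
\end{equation}
where $\theta\in\Frac(\RR)^\times$ is a $p$-adic $L$-function. In case (RS) this is the conjecture MC-$\rho_3$ of \cite{Pal}.

\begin{Theorem}\label{thm:class}
Suppose that $\Sel_T(\Q)^\vee$ is a torsion $\RR$-module. The class in $\Cl(\RR)$ of the right hand side of \eqref{MC} equals that of $\Div(\Sel_T(\Q)^\vee)$. It is the image of $\cc_G$ in case {\rm(St)}, and the image of $2\cc_G$ in cases {\rm(Ad)} and {\rm(RS)}.
\end{Theorem}

\subsection*{Counterexamples to the main conjectures}
The principal result of the paper is the following construction.

\begin{Theorem}\label{thm:families}
For every prime $p\geq5$ and every integer $n\geq1$, there are infinitely many primitive cuspidal Hida families $G$ satisfying \textsc{IRR} for which $\cc_G$ has order exactly $2(p^n+1)$.
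\end{Theorem}

\begin{Theorem}\label{thm:failure}
Let $G$ be one of the families constructed in the proof of Theorem~\ref{thm:families}, and let $F$ be any Hida family satisfying \textsc{IRR}. If $\Sel_T(\Q)^\vee$ is torsion, then its divisor has order $2(p^n+1)$ in $\Cl(\RR)$ in case {\rm(St)}, and order $p^n+1$ in cases {\rm(Ad)} and {\rm(RS)}. In particular, in none of the three cases does the main conjecture hold for any element $\theta$ of $\Frac(\RR)^\times$.
\end{Theorem}

\begin{Remark}
The last assertion is unconditional, since cotorsion is part of the conjecture. Unbounded finite order is the most that can occur: a complete normal local domain of dimension two with finite residue field has a torsion class group \cite{Goh}.
\end{Remark}

\begin{Remark}
We do not prove or disprove \eqref{MC} under \textsc{$p$-DIS}. Greenberg's formulation, like that of \cite{Pal}, presupposes a filtration by free direct summands. Ochiai's \cite{Och} presupposes a basis for a module of modular symbols. Theorem~\ref{thm:failure} shows that some such assumption is needed. Without one, a $p$-adic $L$-function cannot be an element of $\Frac(\RR)$, and must be taken in a rank one module whose class is dictated by Theorem~\ref{thm:class}. Nothing here conflicts with the main conjecture for an individual modular form.
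\end{Remark}

\begin{Remark}
Theorem~\ref{thm:class} is an Euler characteristic computation in the style of \cite{Nek}, and its case $\cc_G=0$ is familiar. It is also known that a residual representation which is scalar at $p$ leads to Hecke algebras and local deformation rings that are not Gorenstein \cite{Wiese,Sno}. From Snowden's paper we take the device of adjoining the ordinary line as a point of $\PP^1$. Those results concern rings with possibly many global components, and they do not determine what survives on the normalization of a single one. For the different question of free lattices in residually reducible families, see \cite{Yan}.
\end{Remark}

\begin{Remark}
The families of Theorem~\ref{thm:families} lift a dihedral representation that is trivial on $G_p$. We remove obstructions by the method of Ramakrishna \cite{Ram,Tay}, with primes congruent to $-1$ modulo $p$ as in \cite{Tho}. We then add two Taylor--Wiles primes. The first carries a character of order $p^{n+1}$ and preserves the dihedral structure modulo $p$. The second carries a character of order $p$ and destroys it. The ratio $p^n$ between the valuations of $\zeta_p-1$ and $\zeta_{p^{n+1}}-1$ produces two singularities of type $A_{p^n-1}$ on a blow-up of $\Spec R_G$. In this way cohomology with coefficients modulo $p$ is enough to control classes of arbitrarily large order.
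\end{Remark}

\section{Selmer groups and divisor classes}\label{sec:selmer}

In the three cases, let $\Fil^+T$ be the saturated submodule of $T$ determined respectively by
\[
\Fil^+L_G,\qquad \Hom(L_G/\Fil^+L_G,\ \Fil^+L_G),\qquad \Hom(L_F,\ \Fil^+L_G).
\]
The rank $d$ of $T/\Fil^+T$ equals the rank of the $(-1)$-eigenspace of complex conjugation on $T$. Let $\Fil^+D$ be the image of $\Fil^+T\otimes_\RR\RR^\vee$ in $D$, and put $D^-=D/\Fil^+D$. We have
\[
D^\vee=T^*:=\Hom_\RR(T,\RR),\qquad (D^-)^\vee=N:=\Hom_\RR(T/\Fil^+T,\RR),\qquad (\Fil^+D)^\vee=T^*/N,
\]
and these three modules are torsion-free. The Selmer group and its strict version are
\begin{align*}
\Sel_T(\Q)&=\ker\left(H^1(G_\Sigma,D)\to H^1(I_p,D^-)\right),\\
\Sel^{\rm str}_T(\Q)&=\ker\left(H^1(G_\Sigma,D)\to H^1(G_p,D^-)\right).
\end{align*}

A finitely generated module $M$ over a normal Noetherian domain has a divisor class $c(M)$; see \cite[VII, \S4.7]{Bou}. The invariant $c$ is additive in exact sequences and vanishes on free modules. It is the class of $\Div(M)$ if $M$ is torsion. If $M$ is locally free outside codimension two, it is the class of the determinant of $M$. By definition $\cc_G=c(L_G/\Fil^+L_G)$.

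The ring $\RR$ is a finite extension of a power series ring over $R_G$. So its height one primes contract to primes of $R_G$ of height at most one, and there is a pullback map $\Cl(R_G)\to\Cl(\RR)$. Outside codimension two, $(L_G/\Fil^+L_G)\otimes\RR$ is a line bundle, and the determinant of $T/\Fil^+T$ is its first, second and second power in the three cases. Therefore
\begin{equation}\label{eq:cN}
-c(N)=c(T/\Fil^+T)=\text{the image of }\ \cc_G,\ \ 2\cc_G,\ \ 2\cc_G\ \text{ respectively.}
\end{equation}

Call an $\RR$-module \emph{small} if it is finitely generated over $S$.

\begin{lemma}\label{lem:small}
A small module is torsion and has a principal divisor.
\end{lemma}

\begin{proof}
Write $\RR=S[[t]]$. A small module is clearly torsion. Let $\q$ be a height one prime in its support. Then $\RR/\q$ is finite over $S$, is generated by $t$, and has the same dimension as $S$. Hence $\q\cap S=0$. Since $S$ is normal, the minimal polynomial $f$ of $t$ modulo $\q$ lies in $S[t]$, and $\RR/\q=S[t]/(f)$. This ring is local and $t$ is not a unit in it, so $f$ is distinguished. Weierstrass division gives $\q=f\RR$.
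\end{proof}

\begin{lemma}\label{lem:det}
Let $g\in G_\Sigma$ have non-trivial image in $\Gamma$, and let $M$ be $T^*$ or $T^*(1)$. Put $\delta_g=\det(g-1\mid M)$. Then $\RR/\delta_g\RR$ is small, and $\delta_g$ kills the kernel and cokernel of $g-1$ on every $g$-stable subquotient of $M$.
\end{lemma}

\begin{proof}
Up to a unit, $\delta_g$ is a monic polynomial over $S$ in $\kappa(g)$. Modulo the maximal ideal of $S$, the element $\kappa(g)$ is a non-constant power series, so $\delta_g$ does not reduce to zero. The first claim follows by Weierstrass preparation. For the second, Cayley--Hamilton writes $\delta_g$ as $g-1$ times a polynomial in $g$.
\end{proof}

Such an element $g$ exists in $I_p$, and in $G_v$ for every prime $v$.

\section{Proof of Theorem \ref{thm:class}}

We use the duality theorems and the following facts from \cite[Chapters 4 and 5]{Nek}. All the cohomology groups below are finitely or cofinitely generated over $\RR$. The cohomology of $G_p$, and the compactly supported cohomology of $G_\Sigma$, with coefficients in a finite free $\RR$-module is computed by a perfect complex. Its Euler characteristic is given by Tate's formulas.

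By Lemma~\ref{lem:det}, the duals of $H^0(G_\Sigma,D)$, $H^0(G_p,D^-)$ and $H^0(I_p,D^-)$ are small. With Lemma~\ref{lem:small}, this gives the first assertion of the theorem. The quotient $\Sel_T(\Q)/\Sel_T^{\rm str}(\Q)$ embeds in $H^1(G_p/I_p,H^0(I_p,D^-))$, so its dual is small as well. We may therefore work with the strict Selmer group.

For $v\in\Sigma$ finite, the dual of $H^2(G_v,D)$ is $H^0(G_v,T^*(1))$. This module is both small and torsion-free, so it is zero. In the same way $H^2(G_p,D^-)=H^2(G_p,\Fil^+D)=0$. The Poitou--Tate sequence thus reads
\begin{equation}\label{eq:PT}
0\to\Sel_T^{\rm str}(\Q)\to H^1(G_\Sigma,D)\to H^1(G_p,D^-)\to\mathcal S^\vee\to H^2(G_\Sigma,D)\to0,
\end{equation}
where $\mathcal S$ is a submodule of $H^1(G_\Sigma,T^*(1))$.

The modules $H^i(G_\Sigma,D)^\vee=H^{3-i}_c(G_\Sigma,T^*(1))$ are the cohomology of a bounded complex of finite free modules, and the one with $i=0$ is small. Hence $H^1(G_\Sigma,D)^\vee$ and $H^2(G_\Sigma,D)^\vee$ have the same class, and their ranks differ by $d$.

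Next consider $H^1(G_p,D^-)^\vee=H^1(G_p,N(1))$. The action of $G_p$ is triangular over $\Frac(\RR)$. So $N(1)$ has a stable filtration with graded pieces $J(\chi)$, where $J$ is torsion-free of rank one with trivial action and $\chi$ is a character. By normality $\chi$ takes values in $\RR^\times$. Resolving $J$ by finite free modules, and using that $G_p$ has finite cohomological dimension, we get
\[
R\Gamma(G_p,J(\chi))\cong R\Gamma(G_p,\RR(\chi))\otimes^{\mathbf L}_\RR J.
\]
The first factor on the right is perfect with Euler characteristic $-1$. Thus the alternating sums of the ranks and of the classes of the modules $H^i(G_p,N(1))$ are $-d$ and $-c(N)$. The terms with $i=0,2$ are small. So $H^1(G_p,D^-)^\vee$ has rank $d$ and class $c(N)$.

Comparing ranks in \eqref{eq:PT}, we find that $\mathcal S$ is torsion. Choose $r\neq0$ killing it. Then $\mathcal S$ is a subquotient of $H^0(G_\Sigma,T^*(1)/r)$, which is small by Lemma~\ref{lem:det}. Comparing classes in \eqref{eq:PT} now gives $c(\Sel_T^{\rm str}(\Q)^\vee)=-c(N)$. Equation \eqref{eq:cN} finishes the proof. \qed

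\section{Proofs of Theorems \ref{thm:families} and \ref{thm:failure}}\label{sec:proofs}

Fix $n\geq1$ and put $m=p^n$. Let $\F=\F_{p^2}$, with Witt vectors $W$. Let $\zeta$ be a root of unity of order $p^{n+1}$, and set
\[
O=W[\zeta],\qquad \varpi=\zeta-1,\qquad \pi=\zeta^m-1,\qquad R=O[[x_1,x_2]].
\]
Thus $\pi$ is a unit times $\varpi^m$, and $p$ is a unit times $\pi^{p-1}$. Let $\m$ be the maximal ideal of $R$. Choose $\sigma\in G_p$ and $\tau\in I_p$ which generate the maximal pro-$p$ quotient of $G_p$. The image of $\tau$ generates $\Gamma$.

For a $2\times2$ matrix $Z$ and a vector $z=(z_0,z_1)$, put $Z(z)=\det(z,Zz)$. This quadratic form in $z$ vanishes exactly on the eigenlines of $Z$. The following proposition is proved in Section~\ref{sec:towards}.

\begin{proposition}\label{prop:main}
There is a continuous representation $\rho:G_\Q\to\GL_2(R)$, unramified at almost all primes, with the following properties.
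\begin{enumerate}[label={\rm(\alph*)}]
\item The determinant of $\rho$ is the character of an imaginary quadratic field $K$ in which $p$ splits. The residual representation $\overline\rho$ is induced from $K$, is trivial on $G_p$, and is absolutely irreducible over $\Q(\mu_p)$. The traces of $\rho$ topologically generate $R$ over $O$.
\item Write $\mathbf f=\big(\rho(\sigma)(z),\,\rho(\tau)(z)\big)$. Then
\[
\mathbf f=(x_2\mathbf a_0+\pi\mathbf b_0)\,z_0^2+(x_1\mathbf d_1+x_2\mathbf d_2+\varpi\mathbf d_3)\,z_0z_1+(x_2\mathbf a_1+\pi\mathbf b_1)\,z_1^2
\]
with $\mathbf a_i,\mathbf b_i,\mathbf d_j\in R^2$. For $i=0,1$, each of $\{\mathbf a_i,\mathbf b_i\}$, $\{\mathbf a_i,\mathbf d_1\}$ and $\{\mathbf d_1,\mathbf d_3\}$ is a basis of $R^2$. The second coordinate of $\mathbf d_1$ is a unit.
\item At some prime $r\neq p$, which can be taken arbitrarily large, inertia acts through two non-trivial $O$-valued characters of order $p$.
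\end{enumerate}
\end{proposition}

\subsection*{The surface of ordinary lines}
Let $Y\subset\PP^1_R$ be the closed subscheme defined by the two equations $\mathbf f=0$. Its fiber over $\m$ is $E=\PP^1_\F$. Since $Y$ is proper over $R$, all its closed points lie on $E$, and $Y$ is connected. Let $t=z_1/z_0$.

\begin{lemma}\label{lem:local}
The scheme $Y$ is integral, normal and two-dimensional.
\begin{enumerate}[label={\rm(\roman*)}]
\item It is regular along $E\setminus\{0,\infty\}$, where $E$ has the equation $x_2=0$. The function $\varpi/x_2$ has exactly two zeros on $E\setminus\{0,\infty\}$, counted with multiplicity.
\item Its completed local ring at $t=0$ is $O[[y,t]]/(\pi+yt)$, and there $E$ has the ideal $(y,\varpi)$. The same holds at $t=\infty$ with $t^{-1}$ in place of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathbf a=\mathbf a_0+t\mathbf d_2+t^2\mathbf a_1$ and $\mathbf b=\mathbf b_0+t^2\mathbf b_1$. On the chart $z_0=1$ we have
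\[
\mathbf f=x_2\mathbf a+\pi\mathbf b+t(x_1\mathbf d_1+\varpi\mathbf d_3).
\]
Note that $\pi\in\m^2$. At a closed point with $t\neq0,\infty$, the vectors $t\mathbf d_1$ and $t\mathbf d_3$ form a basis. So the two coordinates of $\mathbf f$ may replace $x_1$ and $\varpi$ in a regular system of parameters of $\PP^1_R$. Thus $Y$ is regular of dimension two there, and $x_2$ generates $\m\OO_Y$. On $E$ we obtain
\[
\frac{\varpi}{x_2}=-\frac{\det(\mathbf d_1,\mathbf a)}{t\det(\mathbf d_1,\mathbf d_3)}.
\]
The numerator is a quadratic polynomial in $t$ whose constant and leading coefficients are non-zero. This proves (i).

At $t=0$, the vectors $\mathbf a$ and $\mathbf b$ form a basis. Write $x_1\mathbf d_1+\varpi\mathbf d_3=y'\mathbf a+y\mathbf b$. The equations become $x_2+ty'=0$ and $\pi+ty=0$. Here $y$ and $y'$ lie in the ideal $(x_1,\varpi)$. The coefficient of $x_1$ in $y$ is a unit, because $\{\mathbf a_0,\mathbf d_1\}$ is a basis. Hence $\varpi,\,y,\,t,\,x_2+ty'$ is a regular system of parameters of $\PP^1_R$, and (ii) follows at $t=0$. The point $t=\infty$ is symmetric.

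The ring in (ii) is a two-dimensional hypersurface with an isolated singularity, so it is normal. A connected normal Noetherian scheme is integral.
\end{proof}

Let $B=H^0(Y,\OO_Y)$. It is a normal domain, finite over $R$, hence complete and local. Its residue field is $\F$. By Proposition~\ref{prop:main}(b), the coefficients of $\mathbf f$ generate $\m$. So every fiber of $Y\to\Spec R$ other than $E$ is finite. By Stein factorization, $Y\setminus E$ is the punctured spectrum of $B$. In particular $B$ has dimension two and
\begin{equation}\label{eq:Cl}
\Cl(B)=\Cl(Y)/\Z[E].
\end{equation}

\begin{lemma}\label{lem:order}
The class of $\OO_Y(1)$ in $\Cl(B)$ has order $2(m+1)$.
\end{lemma}

\begin{proof}
In the ring $O[[y,t]]/(\pi+yt)$, let $C$ be the prime divisor $t=\varpi=0$. We have
\begin{equation}\label{eq:divs}
\Div(y)=mE,\qquad\Div(t)=mC,\qquad\Div(\varpi)=E+C.
\end{equation}
If $kE$ has a local equation $g$, then $g^m$ is a unit times $y^k$. Restricting to $C=\Spec\F[[y]]$ shows that $m$ divides $k$. Thus $kE$ is a Cartier divisor on $Y$ if and only if $m\mid k$.

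The divisor $m(\Div(\varpi)-E)$ is therefore an effective Cartier divisor, linearly equivalent to $-mE$. By \eqref{eq:divs} it meets $E$ with multiplicity one at each of $0$ and $\infty$. By Lemma~\ref{lem:local}(i) it meets the rest of $E$ with total multiplicity $2m$. So $\OO_Y(-mE)$ has degree $2m+2$ on $E$.

The sheaves $\m^j\OO_Y/\m^{j+1}\OO_Y$ on $E=\PP^1_\F$ are generated by global sections, so they have no $H^1$. Grothendieck's existence theorem then shows that $\Pic(Y)\to\Pic(E)=\Z$ is injective. Hence $\OO_Y(-mE)\cong\OO_Y(2m+2)$. Finally, by \eqref{eq:Cl}, a line bundle on $Y$ has trivial class in $\Cl(B)$ exactly when it is attached to a Cartier multiple of $E$, that is, when it is a power of $\OO_Y(mE)$.
\end{proof}

The curve $t=\varpi=x_2=0$ lies on $Y$ and defines a height one prime $\q$ of $B$. It is the curve $C$ above, so
\begin{equation}\label{eq:mult}
\operatorname{ord}_\q(\varpi)=1.
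\end{equation}

\subsection*{The Hida family}
The image of $G_p$ under $\rho$ is a pro-$p$ group, topologically generated by $\rho(\sigma)$ and $\rho(\tau)$. It therefore preserves the tautological subbundle $\OO_Y(-1)\subset\OO_Y^2$. It acts on this subbundle by a character $\delta:G_p\to B^\times$ with pro-$p$ image, and on the quotient $\OO_Y(1)$ by $\delta^{-1}$. By class field theory there is a character $\lambda:G_\Q\to\Gamma\to B^\times$ that agrees with $\delta$ on $I_p$. Put
\[
\rho_B=\rho\otimes\lambda:G_\Q\to\GL_2(B).
\]
Under $\rho_B$, the group $I_p$ acts on $\OO_Y(-1)$ by $\lambda^2$ and acts trivially on $\OO_Y(1)$.

Let $X=\lambda(\tau)-1$, a non-unit of $B$. Modulo $\q$, the matrix $\rho(\tau)$ is diagonal with determinant one. Its diagonal entries differ by a unit times $x_1$, by Proposition~\ref{prop:main}(b). Hence $X\notin\q$.

Let $\chi_p$ be the cyclotomic character. Let $s\in1+p\Z_p$ be the square root of the projection of $\chi_p(\tau)$ to $1+p\Z_p$. Let $\Phi_{p^j}$ be the cyclotomic polynomial, of degree $e_j$, and put $P_j=\Phi_{p^j}(s^{-1}\lambda(\tau))\in B$.

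\begin{lemma}\label{lem:points}
For all but finitely many $j$, the element $P_j$ lies in a height one prime $\mathfrak P_j$ of $B$ that does not contain $p$.
\end{lemma}

\begin{proof}
As a polynomial in $X$, the element $P_j$ is a unit times an Eisenstein polynomial. So $P_j=u_jX^{e_j}+pu_j'$ with $u_j,u_j'\in B^\times$. Consider one of the finitely many height one primes above $p$. The order of $P_j$ there is $0$ if the prime does not contain $X$. Otherwise it equals the order of $p$, once $j$ is large. If the lemma failed for two large indices $j\neq j'$, then $P_j$ and $P_{j'}$ would have the same divisor and so would differ by a unit. This is impossible modulo $\q$, where they are unit multiples of different powers of the non-zero non-unit $X$.
\end{proof}

\begin{proposition}\label{prop:hida}
There is a primitive cuspidal Hida family $G$ and an isomorphism $R_G\cong B$ under which the Galois representation of $G$ is $\rho_B$.
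\end{proposition}

\begin{proof}
The ring $B/\mathfrak P_j$ is an order in a $p$-adic field. Embed it $O$-linearly in $\overline\Q_p$, and let $\rho_j$ be the resulting specialization of $\rho_B$. Its determinant is $\chi_p$ times a character of finite order. Its restriction to $G_p$ has an unramified quotient, and inertia acts on the submodule by $\chi_p$ times a non-trivial character of finite order. So $\rho_j$ is potentially Barsotti--Tate at $p$.

We apply the main theorem of Kisin \cite{Kis}. For $p$ odd, it states that a finitely ramified representation $G_\Q\to\GL_2(\overline\Q_p)$ is modular if it is potentially Barsotti--Tate at $p$, has determinant $\chi_p$ times a character of finite order, and has a reduction that is modular and absolutely irreducible over the quadratic subfield of $\Q(\mu_p)$. It has no hypothesis of type \textsc{$p$-DIS}. Our $\overline\rho$ is modular because it is induced from $K$.

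Thus $\rho_j$ comes from a weight two newform. By local-global compatibility at $p$ \cite{Sai}, its $p$-th coefficient is the eigenvalue of Frobenius on the unramified quotient, so the form is ordinary. The tame levels are bounded independently of $j$, since wild inertia away from $p$ acts through its image under $\overline\rho$. Every ordinary newform of weight two lies on a primitive Hida family of its tame level, and there are finitely many such families of each level \cite{Hida86}. Hence a single family $G$, taken with coefficients in $O$, specializes to infinitely many of the $\rho_j$.

Let $\mathcal U$ be the universal deformation $O$-algebra of $\overline\rho$ on $G_\Sigma$, for a sufficiently large $\Sigma$. It is topologically generated by traces \cite{Car}. Let $B_0\subset B$ and $R_0\subset R_G$ be its images under the maps given by $\rho_B$ and by $G$.

The ring $R_0$ contains the weight variable, because it contains the values of the determinant. So $R_G$ is finite over $R_0$. The two rings have the same fraction field by strong multiplicity one.

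The ring $B_0$ contains the values of $\lambda^2$, hence those of $\lambda$. It then contains the traces of $\rho$, and so the image of $R$. Thus $B$ is finite over $B_0$. The generic point of $Y$ is the eigenline of $\rho(\tau)$ for the eigenvalue $\lambda(\tau)\neq\lambda(\tau)^{-1}$. This line is rational over $\Frac(B_0)$, so $\Frac(B)=\Frac(B_0)$.

Now $\Spec B_0$ and $\Spec R_0$ are integral two-dimensional closed subschemes of $\Spec\mathcal U$ with infinitely many one-dimensional points in common. They are therefore equal, and so are their normalizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Take $G$ from Proposition~\ref{prop:hida}. It satisfies \textsc{IRR}. On the punctured spectrum of $R_G=B$, the module $L_G/\Fil^+L_G$ is $\OO_Y(1)$. So $\cc_G$ has order $2(p^n+1)$ by Lemma~\ref{lem:order}. The tame level of $G$ is divisible by the prime $r$ of Proposition~\ref{prop:main}(c), so there are infinitely many such families.
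\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
By Theorems~\ref{thm:class} and \ref{thm:families}, it suffices to show that no class of prime order $\ell\neq p$ in $\Cl(R_G)$ becomes trivial in $\Cl(\RR)$. Let $\mathcal K=\Frac(R_G)$, and let $\overline\Q_p\mathcal K$ be a compositum.

We first claim that there is an $R_G$-algebra homomorphism $\RR\to\overline\Q_p\mathcal K$. Using the augmentation $\RR\to S$, we need only treat the ring $S$ of case (RS). The ring $R_F$ is finite free over $\Z_p[[x_F]]$. Let $\Delta$ be $p$ times its discriminant. Then $(R_F\hotimes R_G)[1/\Delta]$ is finite \'etale over $R_G[[x_F]][1/\Delta]$. It is therefore normal, and $S[1/\Delta]$ is one of its direct factors. Choose $a\in p\Z_p$ with $\Delta(a)\neq0$. Then $S[1/\Delta]/(x_F-a)$ is a non-zero direct factor of $E'\otimes_{\Z_p}R_G$, where $E'=R_F[1/p]/(x_F-a)$ is a finite \'etale $\Q_p$-algebra. The claim follows.

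Let $\mathfrak h$ be an effective divisor of $R_G$ with $\ell\mathfrak h=\Div(b)$, and suppose that $\mathfrak h$ becomes principal over $\RR$. Then $b$ is a unit times an $\ell$-th power in $\RR$. By Hensel's lemma, a unit of $\RR$ is a root of unity times an $\ell$-th power. The claim now shows that $b=\beta^\ell$ for some $\beta\in\overline\Q_p\mathcal K$.

Let $E_0$ be the algebraic closure of $\Q_p$ in $\mathcal K$. Then $\Gal(\overline\Q_p\mathcal K/\mathcal K)=\Gal(\overline\Q_p/E_0)$. Hilbert's Theorem~90, applied to the $\mu_\ell$-valued cocycle $g\mapsto g\beta/\beta$, gives $b=e\,k^\ell$ with $e\in E_0^\times$ and $k\in\mathcal K^\times$. By \eqref{eq:mult}, $\varpi$ is a uniformizer of $E_0$. Since $\operatorname{ord}_\q(e)$ is divisible by $\ell$, we get $\Div(e)=\ell\Div(\varpi^i)$ for some integer $i$. Hence $\mathfrak h=\Div(\varpi^ik)$ is principal.
\end{proof}

\section{Towards Proposition \ref{prop:main}}\label{sec:towards}

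\subsection*{The residual representation}
Let $K=\Q(\sqrt{1-4p})$, with quadratic character $\eta$. The prime $p$ splits in $K$, say $p=\mathfrak p\overline{\mathfrak p}$. A reduced form whose discriminant is that of $K$ has first coefficient $a\leq\sqrt{4p/3}$, and there are at most $a$ choices for its middle coefficient. The class number of $K$ is thus at most $2p/3+\sqrt{p/3}<p$. In particular it is prime to $p$.

Take three primes congruent to $-1$ modulo $(p+1)(4p-1)$. They are inert in $K$. The ring class group whose conductor is their product contains $(\Z/(p+1))^2$. Its quotient by the class of $\mathfrak p$ then has an element of order $p+1$. So there is a ring class character $\overline\varphi:G_K\to\F^\times$ of order $p+1$ which is trivial on the decomposition groups above $p$.

Let $G_K$ act on the plane $\F\cong\F_p^2$ by multiplication through $\overline\varphi$, and let complex conjugation act by the non-trivial field automorphism. This defines
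\[
\overline\rho:G_\Q\to\GL_2(\F_p),\qquad \overline\rho\otimes\F\cong\Ind_K^\Q\overline\varphi,\qquad\det\overline\rho=\eta.
\]
Its image is dihedral of order $2(p+1)$. The prime $p$ splits completely in the field $M$ cut out by $\overline\rho$, so $M$ is linearly disjoint from $\Q(\mu_{p^\infty})$.

Let $A=\mathfrak{sl}_2(\F_p)$ with the adjoint action, and let $e,h,f$ be its standard basis. The trace form identifies the Cartier dual of $A$ with $A(1)$. Use a basis $1,\sqrt\epsilon$ of $\F$, where $\epsilon\in\F_p$ is a non-square. Then complex conjugation acts on $\F$ by $h$, and multiplication by $\sqrt\epsilon$ is $J=\epsilon e+f$. There is an orthogonal decomposition
\[
A=A_1\oplus A_2,\qquad A_1=\F_pJ\cong\eta,\qquad A_2=\F_ph\oplus\F_p(\epsilon e-f),
\]
with $A_2\otimes\F\cong\Ind_K^\Q\overline\varphi^{\,2}$. As $\overline\varphi^{\,4}\neq1$, the four modules $A_1,A_2,A_1(1),A_2(1)$ are absolutely irreducible and pairwise non-isomorphic.

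\subsection*{Local Galois cohomology}
At $p$ we have $H^2(G_p,A)=0$. Evaluation at $\sigma$ and $\tau$ identifies $H^1(G_p,A)$ with $A^2$. We write $\loc(\phi)\in A^2$ for the restriction to $G_p$ of a global class $\phi$. Fix an eigenvector $w\in\F^2$ of $J$. Its conjugate $\overline w$ spans the other eigenline. For $u=(Z,Z')\in A^2$, put $u(w)=(Z(w),Z'(w))\in\F^2$. The map $Z\mapsto Z(w)$ has kernel $A_1$ on $A$, and so maps $A_2$ bijectively to $\F$.

We use auxiliary primes $\ell\neq p$, unramified in $M$, of three types. To each type we attach an element $Z_i$ of $A$.
\[
\begin{array}{c|c|c|c}
\text{type } i&\overline\rho(\Frob_\ell)&\text{congruence}&Z_i\\ \hline
0&h&\ell\equiv-1 \bmod p&e\\
1&\text{a non-scalar element of }\overline\rho(G_K)&\ell\equiv1\bmod p^{n+1}&J\\
2&h&\ell\equiv1\bmod p^{n+1}&h
\end{array}
\]
For $\ell$ of type $i$, the classes that send $I_\ell$ into $\F_pZ_i$ form a line in $H^1(G_\ell,A)/H^1_{\rm ur}(G_\ell,A)$. For $i=1,2$ this line is the whole quotient. A suitable generator $\nu_\ell$ of it pairs with each unramified class $\psi\in H^1(G_\ell,A(1))$ by
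\begin{equation}\label{eq:pair}
\langle\nu_\ell,\psi\rangle_\ell=\tr\big(Z_i\,\psi(\Frob_\ell)\big).
\end{equation}
For a prime $q$ of type $0$, put $N_q=H^1(G_q,\F_pe)$, a line of ramified classes. The line $H^1_{\rm ur}(G_q,A)=H^1(G_q,\F_ph)$ is detected by the functional $\phi\mapsto\tr(h\,\phi(\Frob_q))$.

\subsection*{Global Galois cohomology}
Let $Q$ be a finite set of primes of type $0$. Let $H_Q\subset H^1(\Q,A)$ consist of the classes that are unramified outside $Q\cup\{p\}$ and lie in $N_q$ at each $q\in Q$. Define $H^*_Q\subset H^1(\Q,A(1))$ in the same way with $N_q^\perp$. There is no condition at $p$ in either group. Let $H^*_{Q,0}\subset H^*_Q$ be the subspace of classes that vanish on $G_p$. The Greenberg--Wiles formula \cite[\S2.3]{DDT} has the contribution $6-3$ at $p$, the contribution $-1$ at $\infty$, and no others. Thus
\begin{equation}\label{eq:GW}
\dim H_Q-\dim H^*_{Q,0}=2.
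\end{equation}

Since $p$ does not divide the class number of $K$, the classes in $H^1(\Q,A_1)$ that are unramified outside $p$ form a line. It is spanned by a class $\phi_1$ coming from the anticyclotomic $\Z_p$-extension of $K$, and
\[
\loc(\phi_1)=(d_\sigma J,\,d_\tau J),\qquad \mathbf d=(d_\sigma,d_\tau)\in\F_p^2,\quad d_\tau\neq0.
\]
For $q$ of type $0$ we have $H^1_{\rm ur}(G_q,A_1)=0$ and $J\notin\F_pe$. Hence $H_Q\cap H^1(\Q,A_1)=\F_p\phi_1$ for every $Q$.

\begin{lemma}\label{lem:cheb}
Let $i\in\{0,1,2\}$, and let $\beta$ be a linear form on $H^*_Q$. If $i\neq0$, assume that $\beta$ factors through the projection to $H^1(\Q,A_i(1))$. Then there are infinitely many primes $\ell$ of type $i$ with
\[
\tr\big(Z_i\,\psi(\Frob_\ell)\big)=\beta(\psi)\qquad\text{for all }\psi\in H^*_Q.
\]
If $i=0$ and $\alpha$ is a linear form on $H_Q$ with $\alpha(\phi_1)=0$, we may also require that $\tr(h\,\phi(\Frob_\ell))=\alpha(\phi)$ for all $\phi\in H_Q$.
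\end{lemma}

\begin{proof}
Let $M'=M(\mu_{p^{n+1}})$. The group $\Gal(M'/\Q)$ has a normal subgroup of order prime to $p$ with no invariants in $A$ or $A(1)$. So restriction to $G_{M'}$ is injective on $H^1(\Q,A)$ and $H^1(\Q,A(1))$. Let $U_j$ and $U_j^*$ be the projections of $H_Q$ and $H_Q^*$ to $H^1(\Q,A_j)$ and $H^1(\Q,A_j(1))$. The four modules being absolutely irreducible and distinct, the evaluation map
\[
G_{M'}\longrightarrow\prod_{j=1,2}\Hom(U_j,A_j)\times\Hom(U_j^*,A_j(1))
\]
is surjective.

Choose $g\in G_\Q$ whose image in $\Gal(M'/\Q)$ is as required for type $i$. For $g'\in G_{M'}$ and any of our cocycles $\psi$, we have $\psi(g'g)=\psi(g')+\psi(g)$. The functional $\tr(Z_i\,\cdot\,)$ is non-zero on $A_i$ for $i=1,2$, and on both $A_1$ and $A_2$ for $i=0$. Also $\alpha$ factors through $U_2$. So $g'$ can be chosen in such a way that $g'g$ satisfies the stated equalities. Chebotarev's theorem gives the primes.
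\end{proof}

\begin{lemma}\label{lem:classes}
Let $v\in A^2$ if $i=0$, and let $v\in A_i^2$ if $i=1,2$. There are infinitely many primes $\ell$ of type $i$ for which some class $\xi\in H^1(\Q,A)$ satisfies the conditions defining $H_Q$ away from $\ell$, maps $I_\ell$ onto $\F_pZ_i$, and has $\loc(\xi)=v$. If $i=0$, the form $\alpha$ of Lemma~\ref{lem:cheb} may be prescribed as well.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cheb} to $\beta(\psi)=-\langle v,\psi\rangle_p$. By \eqref{eq:pair}, the pair $(v,\nu_\ell)$ is orthogonal to $H_Q^*$. By Poitou--Tate duality it comes from a global class of the required kind.
\end{proof}

\begin{lemma}\label{lem:Q}
There is a set $Q$ with $H^*_{Q,0}=0$ such that $H_Q$ has a basis $\phi_1,\phi_2$ for which $\loc(\phi_2)(w)\notin\F\mathbf d$.
\end{lemma}

\begin{proof}
Suppose that $H^*_{Q,0}\neq0$. By \eqref{eq:GW} there is a form $\alpha\neq0$ with $\alpha(\phi_1)=0$. Choose $\beta$ non-zero on $H^*_{Q,0}$, and take $q$ of type $0$ from Lemma~\ref{lem:cheb}. Global reciprocity against $H^*_{Q,0}$ shows that every class in $H_{Q\cup\{q\}}$ is unramified at $q$, hence trivial there. So $H_{Q\cup\{q\}}=\ker\alpha$ has smaller dimension than $H_Q$. Repeating this step, we reach a set $Q$ with $H^*_{Q,0}=0$. By \eqref{eq:GW}, $H_Q$ then has a basis $\phi_1,\phi_2$.

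If $\loc(\phi_2)(w)\notin\F\mathbf d$, we are done. Otherwise choose $v\in A^2$ with $v(w)\notin\F\mathbf d$. Take $q$ of type $0$ and $\xi$ from Lemma~\ref{lem:classes}, with $\alpha(\phi_1)=0$ and $\alpha(\phi_2)=1$. The classes that satisfy the conditions of $H_Q$ away from $q$ and lie in $H^1_{\rm ur}\oplus N_q$ at $q$ form the space $H_Q\oplus\F_p\xi$. Therefore $H_{Q\cup\{q\}}$ has a basis $\phi_1,\ \xi+a\phi_2$ for some $a\in\F_p$. Whatever the value of $a$, we have $\loc(\xi+a\phi_2)(w)\notin\F\mathbf d$. Finally $H^*_{Q\cup\{q\},0}=0$ by \eqref{eq:GW}.
\end{proof}

Fix such a set $Q$. By Lemma~\ref{lem:classes}, choose primes $r_1$ of type $1$ and $r_2$ of type $2$, with classes $\xi_1$ and $\xi_2$ such that
\begin{equation}\label{eq:xi}
\loc(\xi_1)=(J,0),\qquad \loc(\xi_2)\in A_2^2,\qquad\loc(\xi_2)(w)=\mathbf d.
\end{equation}
The prime $r_2$ can be taken arbitrarily large.

\subsection*{The deformation ring}
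Let $\Delta_1$ be the quotient of $(\Z/r_1)^\times$ of order $p^{n+1}$, and $\Delta_2$ the quotient of $(\Z/r_2)^\times$ of order $p$. Put $W_\Delta=W[\Delta_1\times\Delta_2]$, and write $1+y_i$ for a generator of $\Delta_i$. We consider deformations of $\overline\rho\otimes\F$ to complete local $W_\Delta$-algebras. We require the determinant to be $\eta$, we impose nothing at $p$, and we impose the following conditions elsewhere.
\begin{itemize}
\item At $\ell\notin Q\cup\{p,r_1,r_2\}$, the image of inertia has order prime to $p$.
\item At $q\in Q$, in a basis lifting the given one, a Frobenius element acts by $\operatorname{diag}(qa,a)$ and inertia acts by upper triangular unipotent matrices. Here $a\in W$ is the root of $qa^2=-1$ that is congruent to $-1$.
\item At $r_i$, the representation is a sum of two characters. On inertia, the one lifting a fixed eigenvalue of $\overline\rho(\Frob_{r_i})$ is the tautological character $I_{r_i}\to\Delta_i\subset W_\Delta^\times$.
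\end{itemize}
These are the usual minimal, Steinberg and Taylor--Wiles conditions. Each is formally smooth over $W_\Delta$. In the first, the representation factors through a group of $p$-cohomological dimension one. In the second, the upper right entry of a generator of tame inertia is a free parameter. In the third, an eigenvalue of Frobenius is a free parameter. The relative tangent spaces are $H^1_{\rm ur}$, $N_q$ and $H^1_{\rm ur}$, tensored with $\F$. Lifting at $p$ is unobstructed because $H^2(G_p,A)=0$.

When all local conditions are formally smooth, the obstruction to lifting a global deformation lies in the dual of the dual Selmer group \cite{Ram,Tay}. Here the dual Selmer group is $H^*_{Q,0}\otimes\F=0$, and the relative tangent space is $H_Q\otimes\F$. The universal ring is therefore
\[
\widetilde R=W_\Delta[[x_1,x_2]].
\]
Let $\widetilde\rho$ be the universal deformation and $\widetilde\m$ the maximal ideal.

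\begin{lemma}\label{lem:dihedral}
The variables $x_1,x_2$ and a basis for $\widetilde\rho$ can be chosen so that $\widetilde\rho|_{G_K}$ is diagonal modulo $(p,x_2,y_2)$.
\end{lemma}

\begin{proof}
Let $\mathcal C=\F[\Delta_1][[x]]$, regarded as a $W_\Delta$-algebra in which $p=y_2=0$. The class number and the number of units of $K$ are prime to $p$. So the ring class group of conductor $r_1$ has a quotient $\Delta_1$, onto which inertia at a prime above $r_1$ surjects. Let $\Psi:G_K\to\mathcal C^\times$ be the product of the resulting $\Delta_1$-valued character and the character of the anticyclotomic $\Z_p$-extension that sends a generator to $1+x$.

The representation $\Ind_K^\Q(\overline\varphi\Psi)$ has determinant $\eta$. It satisfies the minimal conditions, and it satisfies the condition at $r_1$ once $\Psi$ is suitably normalized. It is unramified at $r_2$, as required when $y_2=0$. A prime $q\in Q$ is inert in $K$, so the representation is unramified at $q$ and Frobenius has eigenvalues $1$ and $-1$. Since $p=0$ in $\mathcal C$, these equal $qa$ and $a$, and the condition at $q$ holds too.

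We obtain a $W_\Delta$-algebra map $\widetilde R\to\mathcal C$. It is surjective, because the derivative in $x$ is a non-zero multiple of $\phi_1$. Choose $x_1$ lifting $x$, and modify $x_2$ by an element of $W_\Delta[[x_1]]$ so that it maps to $0$. The kernel is then $(p,x_2,y_2)$. It remains to lift the standard basis of the induced representation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Use the choices of Lemma~\ref{lem:dihedral}. We may assume that the basis reduces to $w,\overline w$. Write
\[
\big(\widetilde\rho(\sigma)(z),\,\widetilde\rho(\tau)(z)\big)=\mathbf c_0z_0^2+\mathbf c\,z_0z_1+\mathbf c_1z_1^2.
\]
Up to sign, the coordinates of $\mathbf c_0$ and $\mathbf c_1$ are off-diagonal entries, and those of $\mathbf c$ are differences of diagonal entries. Since $G_p\subset G_K$ and $\overline\rho$ is trivial on $G_p$, we can write
\[
\mathbf c_i\equiv x_2\mathbf a_i+y_2\mathbf b_i \pmod{p},\qquad
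\mathbf c\equiv x_1\mathbf d_1+x_2\mathbf d_2+y_1\mathbf d_3\pmod{(p,y_2)}.
\]

The reductions of these vectors modulo $\widetilde\m$ are read off from the four classes in $H^1(\Q,A)\otimes\F$ that are dual to the basis $x_1,x_2,y_1,y_2$ of $\widetilde\m/(\widetilde\m^2,p)$. These classes lie respectively in
\[
\F^\times\phi_1,\qquad \F^\times\phi_2+\F\phi_1,\qquad \F^\times\xi_1+H_Q\otimes\F,\qquad \F^\times\xi_2+H_Q\otimes\F.
\]
The third is diagonal on $G_p$ by Lemma~\ref{lem:dihedral}. So are $\xi_1$ and $\phi_1$, but $\phi_2$ is not. Hence the third class lies in $\F^\times\xi_1+\F\phi_1$. Using \eqref{eq:xi}, we find modulo $\widetilde\m$ that
\[
\mathbf d_1\in\F^\times\mathbf d,\qquad \mathbf d_3\in\F^\times(1,0)+\F\mathbf d,\qquad
\mathbf a_0\in\F^\times\loc(\phi_2)(w),\qquad \mathbf b_0\in\F^\times\mathbf d+\F\loc(\phi_2)(w).
\]
The same holds for $\mathbf a_1$ and $\mathbf b_1$ with $\overline w$ in place of $w$, since $\phi_2$, $\xi_2$ and $\mathbf d$ are defined over $\F_p$. For the same reason, Lemma~\ref{lem:Q} shows that neither $\loc(\phi_2)(w)$ nor $\loc(\phi_2)(\overline w)$ lies in $\F\mathbf d$. Together with $d_\tau\neq0$, this gives all the assertions of (b) about bases and units.

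Now specialize by $y_1\mapsto\varpi$ and $y_2\mapsto\pi$. We obtain $R=\widetilde R\otimes_{W_\Delta}O=O[[x_1,x_2]]$ and a representation $\rho$ over $R$. Since $p\in\pi\m$ and $\pi\in\varpi\m$, the terms omitted in the two congruences can be absorbed into $\mathbf b_i$ and $\mathbf d_3$ without changing their reductions. This proves (b).

The ring $R$ is a quotient of the unrestricted universal deformation $O$-algebra of $\overline\rho$, so it is topologically generated by traces. The other parts of (a) hold by the construction of $\overline\rho$, and (c) holds with $r=r_2$.
\end{proof}

\end{document}
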